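\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bd}{\operatorname{Bd}}
\newcommand{\thom}{\operatorname{\mathtt{Hom}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Folds in Hom complexes: one side implies the other]
{Folds in complexes of graph homomorphisms:\\ one side implies the other}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kozlov, a fold $G-v$ of a graph $G$ gives collapses of
$\thom(H,G)$ onto $\thom(H,G-v)$ and of $\bd\thom(G,H)$ onto
$\bd\thom(G-v,H)$, and the two induced maps are strong deformation
retractions. We observe that the collapse for the first parameter follows
from the collapse for the second: the barycentric subdivision is itself a
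$\thom$ complex, and its target graph can be folded.

The resulting proof is self-contained. It verifies a single kind of
elementary collapse, and it needs no theorem on closure operators, no links
or joins, and no discrete Morse theory.
\end{abstract}

\maketitle

\section{Introduction.}

Lov\'asz attached to any two graphs $G$ and $H$ a polyhedral complex
$\thom(G,H)$, whose vertices are the homomorphisms from $G$ to $H$. Its
topology gives obstructions to graph colorings, see \cite{BK1,BK2}. A basic
step in computing this topology is to shrink one of the two graphs by a
{\it fold}, that is, by deleting a vertex whose neighborhood lies in that of
another vertex.

Babson and Kozlov \cite[Proposition 5.1]{BK1} showed that folding the first
parameter preserves the homotopy type; for the second parameter see Csorba
\cite{Cs} and Dochtermann \cite{Do1}. Kozlov \cite[Theorem 3.3]{Ko}
strengthened both equivalences to collapses, by two independent arguments.
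For the first parameter he proves a general theorem on closure operators,
collapsing the stars of vertices whose links are cones, and applies it
twice. For the second he orders a matching lexicographically and checks
three cases. Braun and Hough \cite{BH} follow the same two arguments in
their version for posets. Fieux and Lacaze \cite{FL} obtain strong collapses
of the barycentric subdivisions from a general comparison of dismantlings in
graphs, posets and complexes.

Here we show that one of the two collapsing arguments suffices. We treat the
second parameter first, one vertex of $H$ at a time, which leaves no cases
to distinguish. We then write $\bd\thom(G,H)$ as $\thom(\one,\Gamma)$, where
$\one$ is a looped vertex and $\Gamma$ is the comparability graph of the
cells. A fold of $G$ yields a sequence of folds of $\Gamma$, and these are
folds in the {\it second} parameter. Finally, one straight-line homotopy
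gives both deformation retractions.

What we offer is this reduction, and the shorter proof it allows; the
individual moves are known. The pairs of cells in Section~2, and the two
cells onto which we fold in Section~3, are those of \cite{Ko}. The
description of clique complexes as $\thom(\one,-)$ appears in \cite{Do2}.
Folding a comparability graph first by decreasing and then by increasing
dimension is used for subdivided simplicial complexes in
\cite[Section 3]{Do2} and \cite[Section 4]{FL}, and such deletions in posets
go back to Stong \cite{St}. The case $H=\one$ of Theorem~\ref{second} is a
familiar fact on clique complexes, see \cite[Lemma 2.2]{BFJ}, and our
homotopy is the usual one between contiguous maps. None of these results is
assumed below.

\section{Folds in the second parameter.}

Graphs are finite and undirected, and may have loops. We regard $E(G)$ as a
symmetric subset of $V(G)\times V(G)$, so a looped vertex is its own
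neighbor. The simplex with vertex set $S$ is written $\Delta^S$.

\begin{df}
The complex $\thom(G,H)\subseteq\prod_{x\in V(G)}\Delta^{V(H)}$ has one cell
$\prod_x\Delta^{\eta(x)}$ for each choice $\eta$ of nonempty sets
$\eta(x)\subseteq V(H)$ such that $\eta(x)\times\eta(y)\subseteq E(H)$
whenever $(x,y)\in E(G)$.
\end{df}

We write $\eta$ also for the closed cell, which is convex. Unions and
inclusions are taken at each vertex $x$ separately; thus
$\theta\subseteq\eta$ says that $\theta$ is a face of $\eta$. An
{\it elementary collapse} removes two cells $\eta\subset\eta^+$ of
consecutive dimensions such that no third cell contains $\eta$. A complex
{\it collapses onto} any subcomplex that can be reached by such steps.

\begin{df}
If $u\neq v$ are vertices of $G$ and every neighbor of $v$ is a neighbor of
$u$, we say that $v$ {\bf folds onto} $u$, and we call $G-v$ a {\bf fold}
of~$G$.
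\end{df}

In this situation let $f$ send $v$ to $u$ and fix the other vertices.
Applying $f$ to either end of an edge produces an edge, and hence so does
applying it to both:
\begin{equation}\label{edges}
\{x,f(x)\}\times\{y,f(y)\}\subseteq E(G)\qquad\text{for all }(x,y)\in E(G).
\end{equation}
For a cell $\eta$ put
\[
\eta^*(x)=\eta(f(x))\ \text{ in }\thom(G,H),\qquad
\eta^*(x)=f(\eta(x))\ \text{ in }\thom(H,G).
\]
In both complexes $\eta^{**}=\eta^*$, the operation $*$ preserves unions and
inclusions, and
\begin{equation}\label{cell}
\eta\cup\eta^*\ \text{ is a cell.}
\end{equation}
To see \eqref{cell} in $\thom(G,H)$, apply the condition on $\eta$ to each
edge listed in \eqref{edges}. To see it in $\thom(H,G)$, apply \eqref{edges}
to each edge in $\eta(x)\times\eta(y)$, for $(x,y)\in E(H)$.

\begin{thm}\label{second}
For every fold $G-v$ of $G$ and every graph $H$, the complex $\thom(H,G)$
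collapses onto $\thom(H,G-v)$.
\end{thm}

\pr For each $x\in V(H)$ in turn, we remove all remaining cells that have
$v$ at~$x$. What is left at the end is $\thom(H,G-v)$.

The cells to be removed for a given $x$ come in pairs $(\eta,\eta^+)$, where
$u\notin\eta(x)$ and $\eta^+$ is $\eta$ with $u$ inserted at $x$. Indeed,
inserting $u$ gives a face of $\eta\cup\eta^*$, erasing $u$ leaves a set
containing $v$, and neither changes where $v$ occurs.

Remove the pairs in order of decreasing dimension. When the turn of
$(\eta,\eta^+)$ comes, any remaining cell containing $\eta$ has $v$ at $x$,
so it belongs to a remaining pair $(\theta,\theta^+)$. Then
$\theta\supseteq\eta$ because $u\notin\eta(x)$, and $\theta=\eta$ because
$\dim\theta\leq\dim\eta$. So the removal is an elementary collapse. \qed

\section{Folds on both sides.}

Let $\one$ be the graph with one vertex and a loop. Given a set $P$ of cells
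of a complex, let $\Gamma(P)$ be the graph on $P$ in which $\eta$ and
$\theta$ are adjacent when $\eta\subseteq\theta$ or $\theta\subseteq\eta$;
every vertex has a loop. By definition, the cells of
$\thom(\one,\Gamma(P))$ are the simplices spanned by the chains in $P$. When
$P$ consists of all the cells, this is the barycentric subdivision $\bd$ of
the complex.

We recall the maps of \cite{Ko}, writing a point of a $\thom$ complex as a
family $p=(p_x)$ of points of a simplex. The map
$f^H:\thom(H,G)\to\thom(H,G-v)$ applies $f$, extended affinely, to every
$p_x$. The map $i_H:\thom(G,H)\to\thom(G-v,H)$, induced by the inclusion $i$
of $G-v$ in $G$, forgets $p_v$. We embed $\thom(G-v,H)$ in $\thom(G,H)$ by
setting $p_v=p_u$. This takes barycenters to barycenters and, as in
\cite{Ko}, identifies $\bd\thom(G-v,H)$ with the complex of chains of cells
satisfying $\eta(v)=\eta(u)$, that is, $\eta=\eta^*$.

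\begin{thm}[{\cite[Theorem 3.3]{Ko}}]\label{main}
For every fold $G-v$ of $G$ and every graph~$H$:
\begin{enumerate}
\item $\thom(H,G)$ collapses onto $\thom(H,G-v)$;
\item $\bd\thom(G,H)$ collapses onto $\bd\thom(G-v,H)$;
\item both $f^H$ and $i_H$ are strong deformation retractions.
\end{enumerate}
\end{thm}

\pr Part (1) is Theorem~\ref{second}.

(2) Let $P$ be the set of cells of $\thom(G,H)$. By (1), applied with $\one$
in the role of~$H$, it is enough to delete from $\Gamma(P)$ all vertices
$\eta\neq\eta^*$ by successive folds.

First delete the $\eta$ with $\eta\not\supseteq\eta^*$, in order of
decreasing dimension. Each of them folds onto $\eta\cup\eta^*$, which is not
deleted in this round since $(\eta\cup\eta^*)^*=\eta^*$. Indeed, a neighbor
$\theta\subseteq\eta$ lies in $\eta\cup\eta^*$, while a surviving neighbor
$\theta\supsetneq\eta$ satisfies $\theta\supseteq\theta^*\supseteq\eta^*$
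and so contains $\eta\cup\eta^*$.

Then delete the $\eta$ with $\eta\supsetneq\eta^*$, in order of increasing
dimension. Each of them folds onto $\eta^*$, which is never deleted. Indeed,
a neighbor $\theta\supseteq\eta$ contains $\eta^*$, while a surviving
neighbor $\theta\subsetneq\eta$ satisfies $\theta=\theta^*\subseteq\eta^*$.

(3) Let $r$ be $f^H$ or $i_H$. It is a retraction onto the smaller complex,
and it maps each cell $\eta$ into $\eta^*$. For $p\in\eta$, both $p$ and
$r(p)$ therefore lie in the convex cell $\eta\cup\eta^*$. Hence
$(1-t)p+t\,r(p)$, for $0\leq t\leq1$, is a homotopy within the complex from
the identity to $r$, and it fixes the smaller complex pointwise. \qed

\begin{rem}
One may instead realize $f^H$ and $i_H$ as the simplicial maps of
barycentric subdivisions given by $\eta\mapsto\eta^*$. These are again
retractions taking $\eta$ into $\eta^*$, so the proof of {\rm(3)} is
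unchanged. The proof of {\rm(2)} also applies word for word to the cells of
$\thom(H,G)$, where $\eta=\eta^*$ means that $v$ does not occur in $\eta$.
It then gives the collapse of $\bd\thom(H,G)$ onto $\bd\thom(H,G-v)$ noted
in \cite[Remark 3.4]{Ko}.
\end{rem}

\end{document}
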